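\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\PK}{\mathcal P(\K_0,\K)}
\DeclareMathOperator{\vb}{vb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{problem}[lem]{Open problem}
\newtheorem*{proviso}{Proviso}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[lem]
\renewcommand{\theclaim}{\arabic{claim}}

\title{Rolle leaves and Pfaffian closure\\ in definably complete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a definably complete expansion of an ordered field and let $\K_0$ be an o-minimal reduct of it. Fornasiero and Servi proved that $\K_0$ stays o-minimal when its virtual Rolle leaves are added. We replace their hypothesis by a necessary and sufficient one. The definable closed integral hypersurfaces of $\K_0$-definable $1$-forms which meet each $\K_0$-definable transversal in a finite set can all be added at once, and no other such hypersurface can be added. Hence Speissegger's theorem holds, with the ordinary Rolle condition, in every definably complete field, and every definable Pfaffian function over $\K_0$ generates an o-minimal structure. This answers a question of Fornasiero and Servi. We also show that, in contrast with the real case, the finiteness condition can fail for a definably connected closed leaf of a nonsingular form on the plane.
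\end{abstract}

\textit{Key words:} Rolle leaves; Pfaffian closure; definable completeness; o-minimality

\textsl{MSC2020:} Primary 03C64; Secondary 58A17, 68Q06.

\tableofcontents

\section{Introduction}

A closed leaf of a nonsingular $1$-form $\omega$ on an open subset of $\R^n$ is a Rolle leaf if every $\C^1$ arc with both end-points on it is somewhere tangent to $\ker\omega$. Building on \cite{Khov}, \cite{MR} and \cite{Wilkie}, Speissegger \cite{Sp} proved that an o-minimal expansion of the real field remains o-minimal when the Rolle leaves of all its $1$-forms are added.

The statement makes sense over other fields. One fixes a definably complete expansion $\K$ of an ordered field and an o-minimal reduct $\K_0$, takes the forms from $\K_0$, and takes the leaves and arcs from $\K$. The real proof does not carry over, because it parametrizes connected curves by arcs. The two known versions of the theorem therefore alter the Rolle condition. Fratarcangeli \cite{Frat} imposes it on definably connected curves in place of arcs. Fornasiero and Servi \cite{FS}, \cite{FS11} obtain a more general result for \emph{virtual Rolle leaves}, which are tested against curves with finitely many ends, in any number of extra variables. They assume that $\K$ is definably Baire, which was later shown to be automatic \cite{Hier}. They regard the condition on arcs as the most natural one, but leave it untreated \cite[\S9.3]{FS}. They also ask whether $\K_0$ expanded by one total solution $F$ of a system $\partial F/\partial x_i=g_i(x,F)$, with $g_i$ definable in $\K_0$, is o-minimal \cite[\S9.7]{FS}; their Theorem~8.2 covers polynomial~$g_i$.

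\bigskip

We determine exactly which leaves can be added. Call a leaf \emph{tame} if it meets each $\K_0$-definable transversal arc in a finite set. No uniform bound is required, the leaf need not be connected, and the form need not be continuous. Our main result (Theorem~\ref{main}) is that the expansion of $\K_0$ by all tame leaves is o-minimal. A leaf which is not tame defines an infinite discrete set, so the hypothesis cannot be weakened. Moreover, it is enough to test tameness on finitely many arcs, which depend only on the form. Ordinary Rolle leaves and graphs of Pfaffian functions are tame, so both problems above have a positive solution (Corollaries \ref{closure} and~\ref{functions}).

The proof has two new ingredients. In Section~\ref{sec:height} we prove a separation theorem of Jordan--Brouwer type: a tame leaf of a $\C^1$ form on $\K^n$ is a finite union of separating solutions in the sense of Khovanskii. In Section~\ref{sec:count} we replace the parametrization of a curve by a count of the points in the fibres of a function on it, and deduce that separating solutions are virtual Rolle leaves. In Section~\ref{sec:omin} we finish by applying the theorem of Fornasiero and Servi to these pieces. It follows that tame, ordinary and virtual Rolle leaves all generate the same structure.

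One would like to drop even tameness when the form is defined on the whole space, since every closed connected leaf in $\R^n$ is a Rolle leaf. In Section~\ref{sec:example} we show that this is impossible, already in the plane (Theorem~\ref{example}). The same example shows that a definably connected curve need not be a finite union of arcs, and that a straight line can fail Fratarcangeli's condition. These settle two further points left open in \cite[\S\S9.3, 9.7]{FS}.

\subsection{Notation}

\begin{proviso}
Except in Section~\ref{sec:example}, $\K$ is a definably complete expansion of an ordered field and $\K_0$ is an o-minimal reduct of $\K$ which expands the ordered field.
\end{proviso}

``Definable'' refers to $\K$ unless another structure is named, and parameters are allowed. ``Connected'' means definably connected in $\K$, ``manifold'' means definable embedded $\C^1$ manifold, and ``d-compact'' means definable, closed and bounded. The word ``finite'' and the symbols $\N$, $\Z$ have their standard meaning. We write $\|x\|$ for the Euclidean norm. For a $1$-form $\omega$ and a curve $\gamma$, we write $\omega(\gamma')$ for the function $t\mapsto\omega_{\gamma(t)}(\gamma'(t))$.

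\subsection{Calculus in definably complete structures}

We use the following facts freely; see \cite{Miller}, \cite{Servi} and \cite[\S1.2]{FS}. The intermediate value, mean value, inverse function and implicit function theorems hold for definable maps. Definable continuous images of d-compact sets are d-compact, and a definable open cover of a d-compact set has a Lebesgue number. Definable convex sets are connected, and a definable locally constant function on a connected set is constant. A definable function on an interval which is weakly increasing near each point is weakly increasing.

A cell of an o-minimal reduct of $\K$ expanding the field is definably homeomorphic to some $\K^d$, so it is connected in $\K$. Thus a set definable in such a reduct is a finite union of connected, relatively clopen subsets. For o-minimal geometry we refer to \cite{Dries}.

\section{Tame leaves}

\subsection{Three conditions on a leaf}

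\begin{dfn}
By \emph{data} over $\K_0$ we mean a pair $(U,\omega)$, where $U\subseteq\K^n$ is open, $\omega=\sum a_i\,dx_i$ is a nowhere zero $1$-form on $U$, and both are $\K_0$-definable. A \emph{multi-leaf} with these data is a manifold $L\subseteq U$ of dimension $n-1$, closed in $U$, with $T_xL=\ker\omega_x$ for all $x\in L$.

A \emph{transversal} is a $\K_0$-definable $\C^1$ map $\gamma:(0,1)\to U$ with $\omega(\gamma')>0$ everywhere. We say that $L$ is \textbf{tame} (over $\K_0$) if $\gamma^{-1}(L)$ is finite for every transversal~$\gamma$.
\end{dfn}

The next two notions come from \cite[\S\S9.3--9.4]{FS}, where the first is called an alternate Rolle leaf. In both, $\omega$ is required to be $\C^1$.

\begin{dfn}
A multi-leaf $L$ satisfies the \emph{Rolle condition} if $\omega(\gamma')$ has a zero whenever $\gamma:[0,1]\to U$ is definable and $\C^1$ and $\gamma(0),\gamma(1)\in L$. A connected multi-leaf satisfying this condition is a \textbf{Rolle leaf}.
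\end{dfn}

\begin{dfn}\label{vrl}
A \emph{weak cell} is a $\K_0$-definable set $V$ equipped with a $\K_0$-definable diffeomorphism $\phi:V\to\K^d$. A \emph{good twine} in $V$ is a one-dimensional manifold $X\subseteq V$, closed in $V$, on which some definable $\C^1$ function $\rho:X\to\K$ has no critical point. Let $r$ be the restriction of $\|\phi\|$ to $X$. For $t>0$ let $X_t$ be the set of regular points of $r$ in $r^{-1}(t)$, and put
\[
\vb_V(X):=\limsup_{t\to+\infty}|X_t|\in\N\cup\{\infty\}.
\]
Let $\pi:U\times\K^k\to U$ denote the projection. A multi-leaf $L$ is a \textbf{virtual Rolle leaf} if
\[
|X\cap\pi^{-1}(L)|\le\vb_V(X)
\]
for every $k$, every weak cell $V\subseteq U\times\K^k$ and every good twine $X$ in $V$ which is nowhere tangent to $\ker\pi^*\omega$.
\end{dfn}

Let $\K_0^+$, $\K_0^{\rm r}$ and $\K_0^{\rm v}$ be the expansions of $\K_0$ by all tame multi-leaves, all Rolle leaves and all virtual Rolle leaves respectively, with data over $\K_0$. The following is \cite[Theorem~9.9]{FS} (see also \cite{FS11}), with the Baire hypothesis removed by \cite{Hier}.

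\begin{fact}\label{FSthm}
$\K_0^{\rm v}$ is o-minimal.
\end{fact}

\subsection{The closure theorem}

\begin{thm}\label{main}\
\begin{enumerate}
\item $\K_0^+$ is o-minimal.
\item Given data $(U,\omega)$ over $\K_0$, there are finitely many transversals $\gamma_1,\dots,\gamma_l$ such that the following are equivalent for every multi-leaf $L$ with these data:
\begin{enumerate}
\item $L$ is tame;
\item $\gamma_1^{-1}(L),\dots,\gamma_l^{-1}(L)$ are finite;
\item $(\K_0,L)$ is o-minimal.
\end{enumerate}
\item $\K_0^+$, $\K_0^{\rm r}$ and $\K_0^{\rm v}$ have the same definable sets.
\end{enumerate}
\end{thm}

\begin{rem}\label{discrete}
For every multi-leaf $L$ and transversal $\gamma$, the set $\gamma^{-1}(L)$ is discrete, since $\gamma$ is never tangent to $L$. This gives (c)$\Rightarrow$(a).
\end{rem}

Put $\K_{j+1}:=\K_j^+$, and let the \emph{relative Pfaffian closure} $\PK$ be the union of the structures~$\K_j$.

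\begin{cor}\label{closure}
$\PK$ is o-minimal. If $L$ is a multi-leaf with data over $\PK$, then either $L$ is definable in $\PK$, or $(\PK,L)$ defines an infinite discrete subset of $\K$. The first alternative holds whenever $L$ satisfies the Rolle condition.
\end{cor}

\begin{proof}
Each $\K_j$ is o-minimal by Theorem~\ref{main} and induction, hence so is their union. The data of $L$ are definable in some $\K_j$. If $L$ is tame over $\K_j$, it is definable in $\K_{j+1}$; otherwise Remark~\ref{discrete} applies. Under the Rolle condition, $\gamma^{-1}(L)$ has at most one element for each transversal~$\gamma$.
\end{proof}

Sections \ref{sec:height} to \ref{sec:omin} contain the proof of Theorem~\ref{main}.

\section{Height functions}\label{sec:height}

\begin{proviso}
In this section and the next, $L$ is a multi-leaf with data $(U,\omega)$ over $\K_0$, and $\omega=\sum a_i\,dx_i$ is~$\C^1$.
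\end{proviso}

\subsection{Local sides of a leaf}

\begin{dfn}
A \emph{chart} is a pair $(Q,\theta)$, with $Q\subseteq U$ an open box and $\theta:Q\to\{0,1\}$, of one of two kinds.
\begin{enumerate}
\item $Q\cap L=\emptyset$ and $\theta=0$.
\item Some $a_i$ has constant sign $\sigma=\pm1$ on $Q$, and $L\cap Q$ is the graph $x_i=f(\hat x)$ of a $\C^1$ function of the remaining coordinates $\hat x$, defined on the whole projection of $Q$. Here $\theta$ is the characteristic function of $\{u\ge0\}$, where $u(x):=\sigma(x_i-f(\hat x))$.
\end{enumerate}
\end{dfn}

A chart is determined by $L$, the corners of $Q$ and the index $i$, so the charts form a definable family. Every point of $U$ lies in arbitrarily small charts. In a chart of the second kind, let $x^*$ be the point of $L\cap Q$ with the same $\hat x$ as $x$, and let $\eta:=\omega/|a_i|$. The forms $du$ and $\eta$ agree at points of $L$, and $du$ does not depend on $x_i$. Hence
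\begin{equation}\label{chart}
x=x^*+u(x)\,\sigma e_i,\qquad du_x=\eta_{x^*}.
\end{equation}

\begin{lem}\label{overlap}
For any two charts $(Q_1,\theta_1)$ and $(Q_2,\theta_2)$, the function $\theta_1-\theta_2$ is constant on $Q_1\cap Q_2$.
\end{lem}

\begin{proof}
As $Q_1\cap Q_2$ is convex, it suffices to prove that $\theta_1-\theta_2$ is locally constant. This is clear outside $L$. Near a point of $L$, the function $u_2$ vanishes on $L$ and has positive derivative in the direction $\sigma e_i$ attached to the first chart. By \eqref{chart}, $u_1$ and $u_2$ have the same sign there.
\end{proof}

\begin{dfn}
A \textbf{height function} on a definable set $A\subseteq U$ is a definable map $h:A\to\Z$ with finite image such that $h-\theta$ is locally constant on $A\cap Q$ for every chart $(Q,\theta)$. We say that $L$ is \textbf{separating} if it has a height function $U\to\{0,1\}$.
\end{dfn}

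By Lemma~\ref{overlap}, it is enough to check one chart at each point. Separating multi-leaves are the definable counterpart of the separating solutions of \cite{Khov}.

\begin{rem}\label{levels}
A height function $h$ on $A$ is locally constant on $A\cap L$ and on $A\setminus L$. Near a point $x\in A\cap L$ its only possible values are $h(x)$ and $h(x)-1$. Hence, for $j\in\Z$, the set $\{h\ge j\}$ is closed in $A$, and its characteristic function is locally constant at every point outside $L\cap h^{-1}(j)$.
\end{rem}

\begin{lem}\label{curves}
Let $I$ be an interval and let $\gamma:I\to U$ be definable and~$\C^1$.
\begin{enumerate}
\item Let $(Q,\theta)$ be a chart. If $\gamma(t_0)\in L\cap Q$ and $\omega(\gamma')(t_0)>0$, then $\theta\circ\gamma$ agrees near $t_0$ with the characteristic function of $\{t\ge t_0\}$.
\item If $\omega(\gamma')=0$ on $I$, then $\gamma(I)$ is contained in $L$ or disjoint from it.
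\item Let $h$ be a height function on a set containing $\gamma(I)$. If $\omega(\gamma')$ is everywhere positive, negative or zero, then $h\circ\gamma$ is weakly increasing, weakly decreasing or constant, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\gamma(t_0)\in L$, take a chart at this point and put $v:=u\circ\gamma$. In (1) we have $v(t_0)=0$ and $v'(t_0)>0$, which proves the assertion.

In (2), \eqref{chart} gives $v'=(\eta_{\gamma^*}-\eta_\gamma)(\gamma')$. Since $\eta$ is $\C^1$ and $\|\gamma-\gamma^*\|=|v|$, there is $M>0$ such that $|v'|\le M|v|$ near $t_0$. Let $m$ be the maximum of $|v|$ on a small closed interval which is a neighbourhood of $t_0$ in $I$ and has length at most $1/(2M)$. The mean value theorem gives $m\le m/2$, so $m=0$. Thus the closed set $\gamma^{-1}(L)$ is also open in~$I$.

Finally, (3) holds near each point of $I$ by (1), (2) and Remark~\ref{levels}, and so it holds on~$I$.
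\end{proof}

\subsection{A separation theorem}

Over $\R$ one obtains a height function by counting crossings of $L$ along paths. In $\K$ such a count is not available until the number of crossings is known to be bounded by a natural number. We obtain the bound in advance from the critical points of a distance function, a device familiar from \cite{MR} and \cite{Sp}.

\begin{thm}\label{separation}
Suppose $U=\K^n$. There are finitely many transversals, depending only on $\omega$, with the following property. If the preimage of $L$ under each of them is finite, then $L$ has a height function on $\K^n$, and $L$ is a finite disjoint union of separating multi-leaves with data $(\K^n,\omega)$.
\end{thm}

\begin{proof}
Let $a:=(a_1,\dots,a_n)$. The $\K_0$-definable set $\{(x,p): x-p\in\K\,a(x)\}$ has dimension $n+1$, so its fibre over some $p\in\K^n$ has dimension at most~$1$. After a translation, $p=0$. Then
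\[
P:=\{x: x\in\K\,a(x)\}
\]
is the union of finitely many points and of the images of finitely many $\K_0$-definable $\C^1$ maps $\gamma:(0,1)\to\K^n$. After subdividing and reversing these, each is either a transversal or satisfies $\omega(\gamma')=0$ throughout. The former are the transversals of the statement. Assume that the preimages of $L$ under them are finite.

If $\gamma$ is one of the latter, then $\gamma\cdot\gamma'=0$, so $\|\gamma\|$ is constant; moreover Lemma~\ref{curves}(2) applies to $\gamma$. Therefore, for some $N\in\N$, the set $L\cap P$ is the union of $N$ connected sets, on each of which the norm is constant. For $r>0$ let $B_r:=\{x:\|x\|\le r\}$.

\begin{claim}\label{cl:bound}
Every height function $h$ on $B_r$ satisfies $\max h-\min h\le N$.
\end{claim}

Let $j\in h(L\cap B_r)$. The set $L\cap h^{-1}(j)$ is clopen in $L\cap B_r$, hence d-compact. Let $x$ be a point of least norm in it. A point of $L$ near $x$ and of smaller norm would lie in $B_r$, and thus in the same set. So $x$ is a local minimum of the squared norm on $L$. Hence $x\perp T_xL$, that is, $x\in P$. We obtain $h(L\cap B_r)=h(L\cap P\cap B_r)$. This set has at most $N$ elements, because $L\cap P\cap B_r$ is a union of at most $N$ connected sets.

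Now let $j$ be an integer with $\min h<j\le\max h$. As $B_r$ is connected, $\{h\ge j\}$ is not clopen in it. By Remark~\ref{levels}, $j\in h(L\cap B_r)$. The claim follows.

\begin{claim}\label{cl:def}
There is a definable map $H:\K^n\to\{-N,\dots,N\}$ such that, for every $r>0$, every height function $h$ on $B_r$ with $h(0)=0$ is the restriction of~$H$.
\end{claim}

By o-minimality of $\K_0$ there is $c\in\N$ such that, for each $x\in\K^n$, the interval $[0,1]$ can be partitioned into at most $c$ points and intervals on which $t\mapsto\omega_{tx}(x)$ has constant sign. Let $\mathcal S$ be the set of maps $s:[0,1]\to\{-N,\dots,N\}$ which are constant on the pieces of some partition into at most $c(N+1)$ points and intervals. It is a definable family, parametrized by the end-points and the values.

Say that $s\in\mathcal S$ \emph{fits} $x$ if $s(0)=0$ and, for every chart $(Q,\theta)$, the function $s(t)-\theta(tx)$ is locally constant on $\{t\in[0,1]:tx\in Q\}$. This is a definable relation. Two maps which fit $x$ have locally constant difference, so they coincide. Put $H(x):=s(1)$ if some $s$ fits $x$, and $H(x):=0$ otherwise.

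Let $h$ be as in the claim and let $x\in B_r$. By Lemma~\ref{curves}(3), $t\mapsto h(tx)$ is monotone on each of at most $c$ pieces, and by Claim~\ref{cl:bound} it takes at most $N+1$ values. So it belongs to $\mathcal S$, and it fits $x$. Thus $h(x)=H(x)$.

\begin{claim}
$H$ is a height function on $\K^n$.
\end{claim}

The set of $r>0$ such that $H$ restricts to a height function on $B_r$ is a definable initial segment of $(0,+\infty)$. It is non-empty, by Claim~\ref{cl:def} applied to $\theta-\theta(0)$ for a chart at~$0$. Suppose that it has a supremum $r_0\in\K$. Using a Lebesgue number, choose $\delta>0$ such that any two points of $B_{r_0+1}$ at distance less than $\delta$ lie in a common chart. Take $0<r<r_0<r'<r_0+1$ with $r'-r<\delta$, and put $\mu:=r/r'$. For $x\in B_{r'}$ define
\[
h(x):=H(\mu x)+\theta(x)-\theta(\mu x),
\]
where $(Q,\theta)$ is any chart containing $x$ and $\mu x$. By Lemma~\ref{overlap} the choice of chart does not matter, so $h$ is definable. It has finite image and $h(0)=0$. A chart chosen for $x$ also serves for all $y\in B_{r'}$ near $x$, and $h(y)-\theta(y)=(H-\theta)(\mu y)$ is constant near $x$, because $\mu y\in B_r$. So $h$ is a height function on $B_{r'}$. By Claim~\ref{cl:def} it is the restriction of $H$, which contradicts $r'>r_0$.

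\medskip

To conclude, put $L_j:=L\cap H^{-1}(j)$ for $|j|\le N$. These sets are clopen in $L$, so they are multi-leaves. By Remark~\ref{levels}, the characteristic function of $\{H\ge j\}$ is locally constant outside $L_j$. Near a point of $L_j$ it equals $\theta$, for any chart at that point. Hence $L_j$ is separating.
\end{proof}

\section{Counting without arcs}\label{sec:count}

This section is devoted to the following statement.

\begin{prop}\label{sepvrl}
A separating multi-leaf satisfies the Rolle condition and is a virtual Rolle leaf.
\end{prop}

The difficulty is that we cannot follow an individual branch of a twine. The next lemma keeps track only of the number of branches.

\begin{lem}\label{count}
Let $Y$ be d-compact, let $\rho:Y\to\K$ be definable, continuous and locally injective, and let $E\subseteq Y$ be finite. Suppose that, for each $y\in Y\setminus E$, the image of every neighbourhood of $y$ contains an interval $[\rho(y),\rho(y)+\delta)$ with $\delta>0$. Then $\rho$ has at most $|E|$ points of local minimum.
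\end{lem}

\begin{proof}
Let $Z$ be a finite set of points of local minimum. For $A\subseteq Y$ write $A_{\le s}:=\{y\in A:\rho(y)\le s\}$, and define $A_{<s}$ likewise. We prove that
\begin{equation}\label{ineq}
|\rho^{-1}(s)|\ge|Z_{\le s}|-|E_{<s}|
\end{equation}
for all $s\in\K$. For large $s$ this reads $0\ge|Z|-|E|$, as required.

Since $Z$ and $E$ are finite, \eqref{ineq} is a definable condition on $s$, whether or not the fibres are finite. It holds for all sufficiently negative $s$. By definable completeness, the next two claims suffice.

\begin{claim}
If \eqref{ineq} holds at $s$, then it holds at all $s'>s$ close enough to~$s$.
\end{claim}

Let $k:=|Z_{\le s}|-|E_{\le s}|$, which is the right-hand side at such $s'$. We may assume $k>0$. There are $k$ points in $\rho^{-1}(s)\setminus E$. Take pairwise disjoint neighbourhoods of them. Each meets $\rho^{-1}(s')$ when $s'>s$ is close to~$s$.

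\begin{claim}
If \eqref{ineq} holds at all $s'<s$, then it holds at~$s$.
\end{claim}

Let $k:=|Z_{<s}|-|E_{<s}|$. It is enough to find $k$ points in $\rho^{-1}(s)\setminus Z$, and we may assume $k>0$. Let $T\subseteq Y^k$ be the set of tuples of distinct points with $\rho(y_1)=\dots=\rho(y_k)<s$. The image of $\overline T$ under $y\mapsto\rho(y_1)$ is d-compact and contains all $s'<s$ close to $s$, so it contains $s$. Choose $y\in\overline T$ lying over $s$. Its entries are distinct, because $\rho$ is locally injective. Each is in the closure of $Y_{<s}$, so none belongs to~$Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sepvrl}]
Let $h:U\to\{0,1\}$ be a height function. Near a point of $L$, the function $\theta$ of a chart takes both values, so $h=\theta$ there. In particular $h=1$ on~$L$.

Suppose that $\gamma$ violates the Rolle condition. Reversing it if necessary, we have $\omega(\gamma')>0$. By Lemma~\ref{curves}, $h\circ\gamma$ is weakly increasing, equals $1$ at $0$, and equals $0$ just before $1$. This is absurd.

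Now let $V$, $X$, $\rho$, $r$ and $\pi$ be as in Definition~\ref{vrl}, with $X$ nowhere tangent to $\ker\pi^*\omega$ and $m:=\vb_V(X)$ finite. Suppose that $X\cap\pi^{-1}(L)$ has a subset $Z$ with $m+1$ elements. Choose $t>\max r(Z)$ such that $|X_t|=m$ and $|X_{t'}|\le m$ for all $t'$ near~$t$.

We first show that $T:=r^{-1}(t)\setminus X_t$ is empty. For $t'$ close to $t$, there is a point of $X_{t'}$ close to each of the $m$ points of $X_t$. If regular points of $r$ accumulated at some $x\in T$, one of them would give a further point of such an $X_{t'}$, which is impossible. So $r$ is constant near each point of $T$, and $T$ is open in $X$. It is also d-compact, being closed in the d-compact set $r^{-1}(t)$. If it were non-empty, a maximum of $\rho$ on $T$ would be a critical point of $\rho$. Therefore $|r^{-1}(t)|=m$.

The function $\rho$ is a local coordinate at every point of $X$. The value of $\pi^*\omega$ on the tangent vector $\partial/\partial\rho$ is continuous and never zero. We replace $\rho$ by $-\rho$ on the definable clopen subset where it is negative, and so assume that it is positive. Put
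\[
Y:=\{x\in X: r(x)\le t,\ h(\pi(x))=1\},\qquad E:=Y\cap r^{-1}(t).
\]
Then $Y$ is d-compact, $|E|\le m$ and $Z\subseteq Y\setminus E$. Let $y\in Y\setminus E$. If $\pi(y)\notin L$, then $Y$ coincides with $X$ near $y$. If $\pi(y)\in L$, then by Lemma~\ref{curves}(1) it coincides with $\{x\in X:\rho(x)\ge\rho(y)\}$ near $y$. So Lemma~\ref{count} applies, and the $m+1$ points of $Z$ are local minima of $\rho$ on $Y$. This is a contradiction.
\end{proof}

\section{O-minimality of the closure}\label{sec:omin}

\subsection{Proof of Theorem~\ref{main}}

Let $\K_0^{\rm s}$ be the expansion of $\K_0$ by all definable, connected, relatively clopen subsets of separating multi-leaves with $\C^1$ data over $\K_0$. Both properties in Proposition~\ref{sepvrl} pass to definable clopen subsets. Hence $\K_0^{\rm s}$ is a reduct of both $\K_0^{\rm r}$ and $\K_0^{\rm v}$, and it is o-minimal by Fact~\ref{FSthm}. A separating multi-leaf is definable in $\K_0^{\rm v}$, so it has finitely many components. It is therefore definable in~$\K_0^{\rm s}$.

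\begin{lem}\label{pieces}
Given arbitrary data $(U,\omega)$ over $\K_0$, there are transversals $\gamma_1,\dots,\gamma_l$ such that every multi-leaf $L$ with these data, for which all $\gamma_i^{-1}(L)$ are finite, is definable in~$\K_0^{\rm s}$.
\end{lem}

\begin{proof}
Partition $U$ into finitely many $\C^2$ cells of $\K_0$ so that $\omega$ is $\C^1$ on the open ones. For each open cell $C$, fix a $\K_0$-definable $\C^2$ diffeomorphism $\phi_C:\K^n\to C$. Apply Theorem~\ref{separation} to $\phi_C^*\omega$ and compose the resulting transversals with $\phi_C$. Let $\gamma_1,\dots,\gamma_l$ be all the curves so obtained.

Let $L$ be as in the statement. Each $\phi_C^{-1}(L)$ is a finite union of separating multi-leaves, so $L\cap C$ is definable in $\K_0^{\rm s}$. Let $S$ be the union of the cells which are not open. Then $W:=\overline{L\setminus S}$ is definable in $\K_0^{\rm s}$. The remaining set $L':=L\setminus W$ is open in $L$ and contained in~$S$.

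Let $R$ be the set of points which lie in a cell of dimension $n-1$ and in the closure of no other cell contained in $S$. It is $\K_0$-definable, and $\dim(S\setminus R)<n-1$. Near a point of $L'\cap R$, the sets $L'\subseteq S$ are manifolds of the same dimension, so they coincide by the inverse function theorem. Hence $L'\cap R=L\cap(R\setminus W)$ is clopen in $R\setminus W$. The latter set is a finite union of cells of $\K_0^{\rm s}$, each connected in $\K$. So $L'\cap R$ is a union of some of these cells, and is definable in~$\K_0^{\rm s}$.

A non-empty open subset of $L$ has a projection with non-empty interior in some coordinate hyperplane, so it is not contained in $S\setminus R$. Thus $L'\cap R$ is dense in $L'$. As $L$ is closed in $U$, we conclude that $L=U\cap(W\cup\overline{L'\cap R})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the transversals of Lemma~\ref{pieces}. In (2), the implication (a)$\Rightarrow$(b) is trivial, (b)$\Rightarrow$(c) follows from that lemma and the o-minimality of $\K_0^{\rm s}$, and (c)$\Rightarrow$(a) is Remark~\ref{discrete}. The lemma also shows that every set definable in $\K_0^+$ is definable in $\K_0^{\rm s}$, which proves~(1).

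Rolle leaves are tame. Virtual Rolle leaves are tame by Fact~\ref{FSthm} and (c)$\Rightarrow$(a). So $\K_0^{\rm r}$ and $\K_0^{\rm v}$ both lie between $\K_0^{\rm s}$ and $\K_0^+$, and (3) follows.
\end{proof}

\subsection{Pfaffian functions over an o-minimal reduct}

We now answer the question in \cite[\S9.7]{FS}, with no regularity assumption on the equations.

\begin{cor}\label{functions}
Let $D\subseteq\K^n$ be open and let $g_1,\dots,g_n:D\times\K\to\K$, all definable in $\K_0$. Let $F:D\to\K$ be a definable $\C^1$ function with
\[
\frac{\partial F}{\partial x_i}(x)=g_i(x,F(x))\qquad(x\in D,\ 1\le i\le n).
\]
Then $F$ is definable in $\K_0^+$; in particular $(\K_0,F)$ is o-minimal. If the $g_i$ are $\C^1$, the graph of $F$ is a virtual Rolle leaf.
\end{cor}

\begin{proof}
The graph is a multi-leaf for $\omega:=dy-\sum g_i\,dx_i$ on $D\times\K$. Let $\gamma=(\alpha,\beta)$ be a transversal and put $v:=\beta-F\circ\alpha$. At each zero of $v$ we have $v'=\omega(\gamma')>0$. Suppose that $v$ has zeros $t_1<t_2$. We may take $t_2$ to be the least zero after $t_1$. Then $v>0$ on $(t_1,t_2)$, so $v'(t_2)\le0$, a contradiction. Hence the graph is tame. If $\omega$ is $\C^1$, the characteristic function of $\{y\ge F(x)\}$ is a height function, and Proposition~\ref{sepvrl} applies.
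\end{proof}

By induction, the o-minimality assertion extends to Pfaffian chains over $\K_0$. It also has an axiomatic form: if an o-minimal theory of fields is extended by Pfaffian equations for new $\C^1$ functions and by the scheme of definable completeness, then all its models are o-minimal. Thus the theories proposed in \cite[\S11]{FS} are o-minimal even without their axioms on virtual Rolle leaves.

\section{A connected leaf which is not tame}\label{sec:example}

A closed, topologically connected hypersurface divides $\R^n$ into two sides. So, for a $\C^1$ form on all of $\R^n$, the Rolle condition in Speissegger's theorem is superfluous. The corresponding strengthening of Theorem~\ref{main} is false.

\begin{thm}\label{example}
There are a definably complete expansion $\K$ of an ordered field, an o-minimal reduct $\K_0$, a nowhere zero $\K_0$-definable $\C^\infty$ form $\omega$ on $\K^2$, and a definably connected multi-leaf $L$ with data $(\K^2,\omega)$, such that $L$ has no vertical tangent and meets the line $\{x=0\}$ in an infinite set. In particular, $(\K_0,L)$ is not o-minimal.
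\end{thm}

We take an ultraproduct of real structures in which $L$ is a union of solution curves of $y'=g(x)y$, indexed by $\Z$. The coefficient $g$ has many tiny bumps, each of which shifts the curves by one place. To single out some of the curves, a formula would have to count the bumps. The use of circuit lower bounds to show that connectedness escapes first-order logic over $\R$ is borrowed from the theory of constraint databases \cite{GS}.

\subsection{O-minimality under small perturbations}

We need two known results. The first is the genericity theorem of Le Gal \cite{LeGal}. For the weak form stated here it does not matter whether genericity is understood in $\C^\infty(\R)$ or in $\C^\infty[-1,1]$, since restriction is continuous and open.

\begin{fact}\label{generic}
The set of $g\in\C^\infty[-1,1]$ such that $(\R,+,\cdot,<,g)$ is o-minimal has non-meager intersection with every non-empty open subset of $\C^\infty[-1,1]$.
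\end{fact}

The second is the theorem of the complement \cite[Theorem~7.7]{FS}.

\begin{fact}\label{complement}
A definably complete Baire expansion of an ordered field by total $\C^\infty$ functions is o-minimal if, for each quantifier-free definable set, there is a finite bound on the number of definably connected components of its intersections with affine subspaces.
\end{fact}

Ultraproducts of expansions of the real field are definably complete and Baire, as both properties are first-order schemes. Let $\|\cdot\|_k$ denote the $\C^k$ norm on $[-1,1]$.

\begin{lem}\label{robust}
There are real polynomials $p_d$, integers $k_d\ge d$ and reals $\delta_d>0$, for $d\ge1$, with the following property. If $g_d\in\C^{k_d}[-1,1]$ and $\|g_d-p_d\|_{k_d}<\delta_d$ for all $d$, then every non-principal ultraproduct of the structures $(\R,+,\cdot,<,g_d)$ is o-minimal.
\end{lem}

\begin{proof}
For $g\in\C^0[-1,1]$ put $\hat g(x):=g(2x/(1+x^2))$. This total function is interdefinable with $g$. For a polynomial $q$ in $2d$ variables put $q_g(x):=q(x,\hat g(x_1),\dots,\hat g(x_d))$. Let $W(d,N)$ be the set of $g$ such that
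\[
\{x\in[-R,R]^d:|q_g(x)|\le b\}
\]
has at most $N$ topological components, for all $R>0$, $b\ge0$ and $q$ of degree at most~$d$.

We check that $W(d,N)$ is closed in $\C^0[-1,1]$. Suppose that one of the above compact sets $X$ has more than $N$ components. Then $X$ is covered by $N+1$ disjoint open sets, each of which meets it. For small $\tau>0$ these also cover $\{x\in[-R,R]^d:|q_g|\le b+2\tau\}$. If $f$ is uniformly close to $g$, then $\{x\in[-R,R]^d:|q_f|\le b+\tau\}$ lies between this set and $X$. So $f\notin W(d,N)$.

If $g$ generates an o-minimal structure, it lies in $\bigcup_NW(d,N)$ for every $d$. By Fact~\ref{generic}, we can choose inductively $N_d\in\N$ and non-empty open sets $O_1\supseteq O_2\supseteq\cdots$ in $\C^\infty[-1,1]$ with $O_d\subseteq W(d,N_d)$. Pick a polynomial $p_d\in O_d$. Then pick $k_d\ge d$ and $\delta_d$ so that $O_d$ contains all smooth $g$ with $\|g-p_d\|_{k_d}<\delta_d$. Any $g_d$ as in the statement is a uniform limit of such functions. Hence $g_d\in W(e,N_e)$ for all $e\le d$.

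Let $g$ be the function given by the $g_d$ in the ultraproduct. Since $k_d\to\infty$, the function $\hat g$ is $\C^\infty$. Taking $b=0$ and letting $R\to\infty$, we see that for $d\ge e$ the zero set of $q_{g_d}$ has at most $N_e$ components, for every $q$ in $2e$ variables of degree at most $e$. By \L o\'s's theorem, the zero set of $q_g$ has at most $N_e$ definably connected components, for all such $q$ with coefficients in the ultraproduct.

Finally, let $A$ be quantifier-free definable from $\hat g$. Introduce new variables for the arguments of $\hat g$ and for the inequalities, and combine equations by products and sums of squares. This writes every affine section of $A$ as a projection of one of the above zero sets, with $e$ depending only on $A$. Now Fact~\ref{complement} applies.
\end{proof}

\subsection{Formulae and circuits}

Circuits are built from negations and from conjunctions and disjunctions of arbitrary arity. The \emph{average sensitivity} of a Boolean function of a set $J\subseteq\{0,\dots,n-1\}$ is the average over $J$ of the number of $i$ such that its values at $J$ and $J\mathbin\triangle\{i\}$ differ.

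\begin{fact}[\cite{LMN}, \cite{Bop}]\label{sens}
For fixed $c$, a Boolean function computed by a circuit of depth at most $c$ and size $s\ge2$ has average sensitivity $O((\log s)^c)$.
\end{fact}

Let $\mathcal M:=(\R_{\rm an},2^{\Z})$, where $\R_{\rm an}$ is the real field with restricted analytic functions. Since $\R_{\rm an}$ is o-minimal and polynomially bounded with field of exponents $\mathbb Q$, the structure $\mathcal M$ is distal \cite{HN}. By \cite[Theorem~21]{CS} this has the following consequence.

\begin{fact}\label{distal}
For every finite set $\Delta$ of formulae $\alpha(\bar x,\bar z)$ of $\mathcal M$ there is a formula $\chi(\bar x,\bar w)$ with the following property. Given $\bar a$ and a finite set $D\subseteq\R$ with $|D|\ge2$, there is a tuple $\bar b$ from $D$ such that $\chi(\bar a,\bar b)$ holds and each $\alpha(\bar x,\bar e)$, for $\alpha\in\Delta$ and $\bar e$ from $D$, has constant truth value on the set defined by $\chi(\bar x,\bar b)$.
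\end{fact}

The next lemma is a form of the restricted quantifier collapse of \cite{BL}; see also \cite{BH}. We include the argument.

\begin{lem}\label{circuit}
Let $\varphi$ be a sentence, with parameters, in the language of $\mathcal M$ with two further unary predicates. There is $c\in\N$ such that, for each finite $D\subseteq\R$ with $|D|\ge2$, the truth value of $\varphi$ in $(\mathcal M,D,J)$, as a function of $J\subseteq D$, is computed by a circuit of depth at most $c$ and size at most~$|D|^c$.
\end{lem}

\begin{proof}
We prove the following by induction on a parameter-free formula $\varphi(\bar x)$. There is a finite set $\Delta$ of formulae of $\mathcal M$ such that, for each $D$, a single circuit of bounded depth and polynomial size computes $\varphi(\bar a)$ for all $\bar a$ and $J$. Its inputs are the truth values of ``$e\in J$'' for $e\in D$, and of $\alpha(\bar a,\bar e)$ for $\alpha\in\Delta$ and $\bar e$ from $D$. Fixing $\bar a$ then gives the lemma.

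Formulae of $\mathcal M$ and Boolean connectives present no problem. For a term $t$, the formula $t(\bar x)\in J$ is equivalent to $\bigvee_{e\in D}(t(\bar x)=e\wedge e\in J)$, and $t(\bar x)\in D$ is treated similarly.

Consider $\exists y\,\varphi(\bar x,y)$. Take $\Delta$ and a circuit $\Gamma$ for $\varphi$, and let $\chi(\bar x,y,\bar w)$ be given by Fact~\ref{distal}. Call a tuple $\bar b$ from $D$ good if $\chi(\bar x,y,\bar b)$ defines a non-empty set on which all instances of $\Delta$ over $D$ have constant truth value. Let $\Gamma_{\bar b}$ be $\Gamma$ with these values substituted. The sets given by good tuples cover the space. So $\exists y\,\varphi(\bar a,y)$ is computed by
\[
\bigvee_{\bar b\text{ good}}\Bigl(\bigl(\exists y\,\chi(\bar a,y,\bar b)\bigr)\wedge\Gamma_{\bar b}\Bigr).
\]
This has the required form, with $\{\exists y\,\chi\}$ in place of~$\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{example}}

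For $g\in\C^0[-1,1]$ and $\lambda>1$ put
\[
L(g,\lambda):=\Bigl\{\Bigl(x,\ \lambda^j\exp\int_0^xg\Bigr):-1<x<1,\ j\in\Z\Bigr\},
\]
and let $\mathcal R(g,\lambda):=(\R,+,\cdot,<,g,L(g,\lambda))$. Enumerate the formulae $\psi(x,y,\bar z)$ of this language as $\psi_1,\psi_2,\dots$, and take $p_d$, $k_d$, $\delta_d$ from Lemma~\ref{robust}.

\begin{lem}\label{noclopen}
For each $d$ there are $g\in\C^{k_d}[-1,1]$ with $\|g-p_d\|_{k_d}<\delta_d$ and $\lambda>1$ such that no instance of $\psi_1,\dots,\psi_d$ defines in $\mathcal R(g,\lambda)$ a non-empty proper clopen subset of $L(g,\lambda)$.
\end{lem}

\begin{proof}
Suppose not, and write $p:=p_d$ and $k:=k_d$. Fix a semialgebraic $\C^{k+1}$ function $\Psi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,+\infty)$. Let $n$ be a large even integer, and put
\[
\varepsilon:=n^{-k-2},\qquad\lambda:=2^\varepsilon,\qquad D:=\{0,1,\dots,n^{k+2}\}.
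\]
For $J\subseteq\{0,\dots,n-1\}$ define
\[
g_J(x):=p(x)+2n\log\lambda\,\sum_{i\in J}\Psi'(2nx-i),\qquad L_J:=L(g_J,\lambda).
\]
For each $x$, at most one $i$ satisfies $0<2nx-i<1$. Hence $\|g_J-p\|_k=O(\varepsilon n^{k+1})=O(1/n)$ uniformly in $J$, and this is less than $\delta_d$ for large $n$. Moreover
\begin{equation}\label{product}
\exp\int_0^xg_J=\Bigl(\exp\int_0^xp\Bigr)\prod_{i\in J}\lambda^{\Psi(2nx-i)}.
\end{equation}

We claim that $g_J$ and $L_J$ are defined in $(\mathcal M,D,J)$ by formulae which do not depend on $n$ or $J$. The numbers $n$ and $\varepsilon$ are obtained from $\max D$. The functions $2^t$ on $[0,1]$ and $\exp\int_0^xp$ on $[-1,1]$ are definable in $\R_{\rm an}$, and $\lambda^\Z=2^\Z\cdot\{2^{e\varepsilon}:e\in D\}$. At each $x$, the sum defining $g_J$ has at most one non-zero term. In the product in \eqref{product}, each factor with $2nx-i\notin(0,1)$ equals $1$ or $\lambda$, and can be omitted without changing the fibre of $L_J$ over $x$. At most one factor remains, and the claim follows.

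Let $\kappa:=\exp\int_0^{1/2}p$, and write $Y_x$ for the fibre of $Y\subseteq\R^2$ over $x$. By the claim, a single sentence $\varphi$, independent of $n$ and $J$, expresses the following in $(\mathcal M,D,J)$:
\begin{quote}
some instance of $\psi_1,\dots,\psi_d$ defines in $\mathcal R(g_J,\lambda)$ a clopen subset $Y$ of $L_J$ with $Y_{1/2}\ne\kappa\lambda^{n/2}Y_0$.
\end{quote}
A clopen subset $Y$ of $L_J$ is a union of some of the curves forming $L_J$. By \eqref{product},
\[
Y_0\subseteq\lambda^\Z,\qquad Y_{1/2}=\kappa\lambda^{|J|}Y_0.
\]
So $\varphi$ is false when $|J|=n/2$. If $Y$ is non-empty and proper, then $\lambda Y_0\ne Y_0$. So, by our assumption, $\varphi$ is true when $|J|=n/2+1$.

The truth value of $\varphi$ therefore has average sensitivity at least $2^{-n}\binom n{n/2}\frac n2$, which has order $\sqrt n$. But $|D|$ is polynomial in $n$, so Lemma~\ref{circuit} and Fact~\ref{sens} bound it by $O((\log n)^c)$, with $c$ independent of $n$. This is a contradiction for large~$n$.
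\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
For each $d$ take $g_d$ and $\lambda_d$ from Lemma~\ref{noclopen}. Let $\K$ be a non-principal ultraproduct of the structures $\mathcal R(g_d,\lambda_d)$, and let $g$ and $L$ be the resulting function and set. Let $\K_0$ be the reduct to the ordered field and $g$. Then $\K$ is definably complete, and $\K_0$ is o-minimal by Lemma~\ref{robust}.

By \L o\'s's theorem, $g$ is $\C^\infty$, the set $L$ is a multi-leaf for the form $dy-g(x)y\,dx$ on $(-1,1)\times(0,+\infty)$, and its fibre over $0$ is infinite. If an instance of some $\psi_e$ defined a non-empty proper clopen subset of $L$, the same would happen in $\mathcal R(g_d,\lambda_d)$ for some $d\ge e$. So $L$ is definably connected. Finally, transport $L$ and the form to $\K^2$ by the diffeomorphism $(x,y)\mapsto(x/\sqrt{1-x^2},\ y-1/y)$.
\end{proof}

Fratarcangeli's condition, as formulated in \cite[\S9.7]{FS}, requires that every definably connected one-dimensional manifold meeting the leaf twice be somewhere tangent to the kernel of the form.

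\begin{cor}
In the structure $\K$ of Theorem~\ref{example}, some definably connected closed curve in $\K^2$ is not a finite union of definable $\C^1$ arcs with nowhere zero derivative. Moreover, the graph of the zero function fails Fratarcangeli's condition.
\end{cor}

\begin{proof}
The coordinate $x$ is strictly monotone along any such arc contained in $L$. So the arc meets $\{x=0\}$ at most once, and finitely many arcs cannot cover $L$. The connected curve $L$ meets the leaf $\{x=0\}$ of $dx$ more than once and is nowhere tangent to $\ker dx$. Exchanging the coordinates gives the second assertion.
\end{proof}

\section{Conclusion}

Two questions are not settled by our arguments.

\begin{problem}
The form in Theorem~\ref{example} has a specially constructed coefficient. If $\omega$ is a nowhere zero polynomial form on $\K^n$, is every connected multi-leaf with data $(\K^n,\omega)$ tame?
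\end{problem}

\begin{problem}
By Theorem~\ref{main}, every Rolle leaf is definable from virtual Rolle leaves. Is it always a virtual Rolle leaf itself?
\end{problem}

\begin{thebibliography}{Boppana97}

\bibitem[BH23]{BH} M. Benedikt, E. Hrushovski, \emph{Embedded finite models beyond restricted quantifier collapse}, arXiv:2304.09231.

\bibitem[BL00]{BL} M. Benedikt, L. Libkin, \emph{Relational queries over interpreted structures}, J. ACM 47 (2000), 644--680.

\bibitem[Boppana97]{Bop} R. Boppana, \emph{The average sensitivity of bounded-depth circuits}, Inform. Process. Lett. 63 (1997), 257--261.

\bibitem[CS15]{CS} A. Chernikov, P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015), 5217--5235.

\bibitem[Dries98]{Dries} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[FS08]{FS} A. Fornasiero, T. Servi, \emph{Definably complete Baire structures and Pfaffian closure}, arXiv:0803.3560. Numbering refers to the full text marked Version~4.1.

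\bibitem[FS11]{FS11} A. Fornasiero, T. Servi, \emph{Relative Pfaffian closure for definably complete Baire structures}, Illinois J. Math. 55 (2011), 1203--1219.

\bibitem[Frat08]{Frat} S. Fratarcangeli, \emph{A first-order version of Pfaffian closure}, Fund. Math. 198 (2008), 229--254.

\bibitem[GS97]{GS} S. Grumbach, J. Su, \emph{Queries with arithmetical constraints}, Theoret. Comput. Sci. 173 (1997), 151--181.

\bibitem[Hier13]{Hier} P. Hieronymi, \emph{An analogue of the Baire category theorem}, J. Symbolic Logic 78 (2013), 207--213.

\bibitem[HN17]{HN} P. Hieronymi, T. Nell, \emph{Distal and non-distal pairs}, J. Symbolic Logic 82 (2017), 375--383.

\bibitem[Khov91]{Khov} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem[LeGal10]{LeGal} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 479--492.

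\bibitem[LMN93]{LMN} N. Linial, Y. Mansour, N. Nisan, \emph{Constant depth circuits, Fourier transform, and learnability}, J. ACM 40 (1993), 607--620.

\bibitem[Miller01]{Miller} C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symbolic Logic 66 (2001), 1783--1790.

\bibitem[MR91]{MR} R. Moussu, C. Roche, \emph{Th\'eorie de Hovanskii et probl\`eme de Dulac}, Invent. Math. 105 (1991), 431--441.

\bibitem[Servi08]{Servi} T. Servi, \emph{Noetherian varieties in definably complete structures}, Logic and Analysis 1 (2008), 187--204.

\bibitem[Speiss99]{Sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\bibitem[Wilkie99]{Wilkie} A. J. Wilkie, \emph{A theorem of the complement and some new o-minimal structures}, Selecta Math. (N.S.) 5 (1999), 397--421.

\end{thebibliography}
\end{document}
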